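# A silting criterion for spherical twists induced by Frobenius exact categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godinho proved that restriction of scalars along $\operatorname{End}(X)\to\underline{\operatorname{End}}(X)$ is spherical when $X$ is a periodic and rigid generator of a Frobenius exact category. We prove, with no finiteness assumptions, that it is spherical if and only if $\Sigma^{-1}X$ has a finite $\operatorname{add}X$-resolution which is a silting complex. Every spherical idempotent quotient of an algebra arises in this way. We then determine the possible cotwists: up to shift, every standard derived autoequivalence of every finite-dimensional algebra occurs, already for modules over a finite-dimensional self-injective algebra.

## 1. Introduction

Spherical twists were introduced by Seidel and Thomas [ST], and in the functorial form of Anno and Logvinenko [AL] they are a main source of derived autoequivalences. A functor $S$ with a left adjoint and a right adjoint $R$ has a twist $\mathcal T=\operatorname{cone}(SR\to 1)$ and a cotwist $\mathcal C=\operatorname{cone}(1\to RS)[-1]$. It is *spherical* when both are equivalences.

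Godinho [Go1] identified the noncommutative twist of Donovan and Wemyss [DW1] as the twist around a restriction of scalars functor, and gave a sufficient condition for such functors to be spherical. Here we find the necessary and sufficient condition, and decide which cotwists occur.

### 1.1. Spherical twists induced by Frobenius exact categories

Let $\mathcal E$ be an idempotent complete Frobenius exact category over a field $k$, with $\operatorname{proj}\mathcal E=\operatorname{add}P$ and stable category $\mathcal D$. For an object $X$ having $P$ as a summand, put $\Lambda=\mathcal E(X,X)$ and $\Lambda_{\rm con}=\mathcal D(X,X)$. Let $F\colon \mathsf D(\Lambda_{\rm con})\to\mathsf D(\Lambda)$ be restriction of scalars.

The main theorem of [Go1] (Theorem B, indexed as in §§4–5 there) assumes that $\mathcal E$ is Hom-finite over a Cohen–Macaulay local ring and that $\mathcal D$ is Krull–Schmidt. It shows that $F$ is spherical if, for some $t\geq2$ not exceeding the dimension of that ring,
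$$
\operatorname{add}_{\mathcal D}\Sigma^{1-t}X=\operatorname{add}_{\mathcal D}X\quad\text{and}\quad \mathcal D(X,\Sigma^{-i}X)=0\ \text{ for }0<i<t-1. \tag{$*_t$}
$$
Our main result needs none of these assumptions. The resolutions in its statement are built from triangles in $\mathcal D$; see 3.2.

**Theorem A** (3.7, 3.9). *The functor $F$ is spherical if and only if $\Sigma^{-1}X$ has a finite $\operatorname{add}X$-resolution $X_\bullet$ and $\mathcal D(X,X_\bullet)$ is a silting complex over $\Lambda_{\rm con}$. In that case $\mathcal D(X,X_\bullet)$ underlies a two-sided tilting complex $V$, and the cotwist is $\mathbf R\mathrm{Hom}_{\Lambda_{\rm con}}(V,-)[-3]$.*

*Condition $(*_t)$ holds exactly when $F$ is spherical and $V[2-t]$ is a projective module.*

In particular, whether $F$ is spherical depends only on the triangulated category $\mathcal D$ and the object $X$.

### 1.2. Truncated derived quotients

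The algebra $\Lambda_{\rm con}$ is the first of the truncations $\Gamma_n=\tau_{>-n}\Gamma$ of the derived quotient $\Gamma$ of $\Lambda$. The criterion extends to all the restriction functors $F_n\colon\mathsf D(\Gamma_n)\to\mathsf D(\Lambda)$.

**Theorem B** (3.6, 3.8). *For $n\geq1$, the functor $F_n$ is spherical if and only if $\mathcal E(X,P\oplus\Omega^nX)$ is a tilting $\Lambda$-module. This holds if $\operatorname{add}_{\mathcal D}\Sigma^{-n}X=\operatorname{add}_{\mathcal D}X$, with no rigidity assumption. It holds for all $n$ if $X$ is cluster tilting.*

### 1.3. Idempotent quotients

The Frobenius setting turns out to be no restriction.

**Theorem C** (4.2). *Let $e$ be an idempotent in any algebra $A$, and suppose that restriction along $A\to A/AeA$ is spherical. Then $X=Ae$ is a Gorenstein projective $eAe$-module, $A\cong\operatorname{End}(X)$ and $A/AeA\cong\underline{\operatorname{End}}(X)$.*

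Theorem A therefore describes every spherical idempotent quotient.

### 1.4. The possible cotwists

Under $(*_t)$ the cotwist is a shifted Morita equivalence. In general, the only constraint is the obvious bound on degrees.

**Theorem D** (5.6). *Let $B$ be a finite-dimensional algebra and $V$ a two-sided tilting complex over $B$ with $H^i(V)=0$ for $i>0$. Then there are a finite-dimensional self-injective algebra and a finite-dimensional generator $X$ over it such that $\Lambda_{\rm con}\cong B$ and $F$ is spherical with cotwist $\mathbf R\mathrm{Hom}_B(V,-)[-3]$.*

### 1.5. Earlier work

The closest work after [Go1] is by Zhang [Zh]. He proves that restriction along a dg algebra map is spherical as soon as its twist is an equivalence. He also shows that $F_n$ is spherical exactly when restriction along $\Gamma\to\Gamma_n$ is spherical and a perfectness and an orthogonality condition hold. He verifies the condition on $\Gamma\to\Gamma_n$ when $\Gamma$ has a *normal period*, which consists of a dg automorphism and a compatible cocycle. The idea of using the truncations $\Gamma_n$ comes from that paper and from Booth [Bo].

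In [Go2], Godinho gives sufficient conditions for finite-dimensional quotients of Gorenstein orders, where the cotwist is a shifted Nakayama functor. For $n=1$, the module in Theorem B already appears in [Go1, §5.1], where it is shown to be tilting under $(*_t)$. Segal [Se] realises every autoequivalence as a twist, with a dg source. Theorem D instead prescribes the source and the cotwist, and requires the target to be an ordinary finite-dimensional algebra.

### 1.6. Conventions

Algebras are over $k$, modules are right modules, and $(-)^\vee=\operatorname{Hom}_k(-,k)$. A dg algebra is *connective* if it vanishes in positive degrees. We write $\mathsf D(A)$ for its unbounded derived category, $\operatorname{per}A$ for the perfect objects, and $a\to b\to c\to^+$ for a triangle.

A perfect object $L$ *generates* if $\operatorname{thick}L=\operatorname{per}A$. It is *silting* if also $\operatorname{Hom}(L,L[i])=0$ for $i>0$. A *tilting module* is a module which is silting.

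For an $A$-bimodule $L$, let $\lambda_L\colon A\to\mathbf R\mathrm{Hom}_A(L,L)$ be left multiplication. By derived Morita theory [Ke], the following are equivalent:

- $L$ is invertible for $\otimes^{\mathbf L}_A$;
- $\mathbf R\mathrm{Hom}_A(L,-)$ is an equivalence;
- $L_A$ is perfect and generates, and $\lambda_L$ is a quasi-isomorphism.

Over an ordinary algebra, such $L$ are the two-sided tilting complexes.

## 2. Twist and cotwist around surjections

### 2.1. Setting

**Setup 2.1.** Let $p\colon A\to B$ be a morphism of connective dg algebras such that $H^0(p)$ is surjective, with kernel $\mathfrak a$. Let $F\colon\mathsf D(B)\to\mathsf D(A)$ be restriction. Define an $A$-bimodule $I$ and a $B$-bimodule $\Theta$ by the triangles
$$
I\to A\xrightarrow{p}B\to^+,\qquad \Theta[1]\to B\otimes^{\mathbf L}_AB\xrightarrow{\mu}B\to^+,
$$
where $\mu$ is multiplication. Put $\omega=\mathbf R\mathrm{Hom}_A(B,A)$ and $Z=\operatorname{cone}\lambda_I$, both regarded as left $A$-modules.

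If $R$ is the right adjoint of $F$, then $FR=\mathbf R\mathrm{Hom}_A(B,-)$ and $RF=\mathbf R\mathrm{Hom}_B(B\otimes_A^{\mathbf L}B,-)$. The counit and unit are induced by $p$ and $\mu$. Hence, as in [Go1, §3] and [Zh, 3.5],
$$
\mathcal T=\mathbf R\mathrm{Hom}_A(I,-),\qquad \mathcal C=\mathbf R\mathrm{Hom}_B(\Theta,-)[-2].
$$
So $F$ is spherical precisely when $I$ and $\Theta$ are invertible. The next lemma is the derived form of a familiar property of noncommutative differential forms.

**Lemma 2.2.** *There is a morphism of $A$-bimodules $\delta\colon I\to\Theta$ inducing isomorphisms $B\otimes^{\mathbf L}_AI\cong\Theta$ and $I\otimes^{\mathbf L}_AB\cong\Theta$.*

*Proof.* Replace $B$ by a quasi-isomorphic semi-free extension of $A$. Then $p$ is injective and $B/A$ is K-flat on both sides, so $I[1]=B/A$ and $\Theta[1]=\ker(B\otimes_AB\to B)$. Set $\delta(\bar b)=b\otimes1-1\otimes b$. The induced map $B\otimes_A(B/A)\to\Theta[1]$ has as inverse the restriction of $b'\otimes b\mapsto-b'\otimes\bar b$. The other side is symmetric. ∎

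**Lemma 2.3.**

1. *There is a triangle of left $A$-modules $Z\to\omega[1]\to\mathbf R\mathrm{Hom}_A(I,B)\to^+$, and its third term is isomorphic to $\mathbf R\mathrm{Hom}_B(\Theta,B)$.*
2. *If $B_A$ is perfect, then $\Theta_B$ is perfect and $B\otimes_A^{\mathbf L}Z\cong\operatorname{cone}\lambda_\Theta$.*
3. *If $B_A$ is perfect, then $I_A$ generates if and only if $\Theta_B$ generates.*

*Proof.* (1) The composite $A\to\mathbf R\mathrm{Hom}_A(I,I)\to\mathbf R\mathrm{Hom}_A(I,A)$ is restriction along $I\to A$, so its cone is $\omega[1]$. The second map has cone $\mathbf R\mathrm{Hom}_A(I,B)$. Apply the octahedral axiom and 2.2.

(2) The module $I_A$ is perfect, hence so is $\Theta\cong I\otimes^{\mathbf L}_AB$. Perfectness and 2.2 give
$$
B\otimes_A^{\mathbf L}\mathbf R\mathrm{Hom}_A(I,I)\cong\mathbf R\mathrm{Hom}_A(I,B\otimes^{\mathbf L}_AI)\cong\mathbf R\mathrm{Hom}_A(I,\Theta)\cong\mathbf R\mathrm{Hom}_B(\Theta,\Theta).
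$$
The inverse of the last isomorphism is restriction along $\delta$. Both $B\otimes\lambda_I$ and $\lambda_\Theta$ send $b$ to the map $x\mapsto b\,\delta(x)$ in the third term, so their cones agree.

(3) If $A\in\operatorname{thick}I$, then $B\in\operatorname{thick}(I\otimes^{\mathbf L}_AB)$. Conversely, suppose that $B\in\operatorname{thick}\Theta_B$. As $B_A$ is perfect, $\Theta_A\cong B\otimes_A^{\mathbf L}I$ lies in $\operatorname{thick}I$. Hence so does $B_A$, and so does $A$, which is an extension of $B$ by $I$. ∎

### 2.2. The criterion

The equivalence of (1) and (2) below is due to Zhang [Zh, 3.6]. For idempotent quotients, the first two conditions in (3) are those of [Zh, 4.4]. What we need is the passage to the cotwist alone, and then to a one-sided condition.

**Theorem 2.4.** *Under Setup 2.1, the following are equivalent.*

1. *$F$ is spherical.*
2. *$I$ is invertible.*
3. *$B_A$ is perfect, $\mathfrak aH^*(\omega)=0$, and $\Theta$ is invertible.*

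*They imply that $\omega\cong\mathbf R\mathrm{Hom}_B(\Theta,B)[-1]$. If $\omega\in\mathsf D^{\geq2}$ and $\mathbf R\mathrm{Hom}_A(I,B)\in\mathsf D^{\geq0}$, they are also equivalent to each of the following.*

4. *$B_A$ is perfect, $\mathfrak aH^*(\omega)=0$, and $\Theta_B$ is silting.*
5. *$I_A$ is silting.*

*Proof.* Clearly (1) implies (2). If (2) holds, then $B_A$ is perfect and $Z=0$, so $\Theta$ is invertible by 2.3(2) and (3). By 2.3(1), $\omega[1]\cong\mathbf R\mathrm{Hom}_B(\Theta,B)$, whose cohomology is killed by $\mathfrak a$. Thus (2) implies (1) and (3).

Now suppose that $B_A$ is perfect and $\mathfrak aH^*(\omega)=0$. Then $Z$ is bounded above, and $\mathfrak a^2H^*(Z)=0$ by 2.3(1). If $Z\neq0$ has top cohomology in degree $s$, then
$$
H^s(B\otimes^{\mathbf L}_AZ)=H^s(Z)/\mathfrak aH^s(Z)\neq0 .
$$
By 2.3(2), it follows that
$$
\sup\{i\mid H^i(Z)\ne0\}=\sup\{i\mid H^i(\operatorname{cone}\lambda_\Theta)\neq0\}. \tag{2.A}
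$$
So (3) forces $Z=0$, and (2) follows from 2.3(3).

Under the additional hypotheses, 2.3(1) gives $Z\in\mathsf D^{\geq1}$. Condition (5) gives $Z\in\mathsf D^{\leq0}$ directly, and (4) gives the same by (2.A). In either case $Z=0$, and $I$ generates, using 2.3(3) in case (4). Hence (2) holds. Conversely, an invertible bimodule over a connective dg algebra is silting, so (2) and (3) imply (4) and (5). ∎

**Remark 2.5.** (1) If $\mathfrak a$ is generated by an idempotent $e\in A^0$, then $\mathfrak aH^*(\omega)=0$ means that $\mathbf R\mathrm{Hom}_A(B,eA)=0$.

(2) Let $A$ and $B$ be ordinary algebras, module-finite over a commutative noetherian ring. If $F$ is spherical, then $B$ is perfect over $A$ on both sides, and all the functors restrict to $\mathsf D^{\rm b}(\operatorname{mod}-)$. Conversely, suppose that $B$ is perfect on both sides and that $\mathcal T$ is an autoequivalence of $\mathsf D^{\rm b}(\operatorname{mod}A)$. Then the unit and counit of $(-\otimes_A^{\mathbf L}I,\mathcal T)$ are invertible at $A$, so $I$ is invertible. Our notion of spherical thus agrees with the bounded one in [Go1].

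## 3. Spherical twists induced by Frobenius categories

### 3.1. Setup

**Setup 3.1.** Let $\mathcal E$ be an idempotent complete $k$-linear Frobenius exact category with $\operatorname{proj}\mathcal E=\operatorname{add}P$, and let $\mathcal D$ be its stable category. Let $X\in\mathcal E$ have $P$ as a summand. Put $\Lambda=\mathcal E(X,X)$ and let $e\in\Lambda$ be the projection onto $P$. Write $\mathsf hY=\mathcal E(X,Y)$.

Then $\mathsf hP=e\Lambda$, $\Lambda_{\rm con}=\Lambda/\Lambda e\Lambda$ and $\mathsf hY\otimes_\Lambda\Lambda_{\rm con}=\mathcal D(X,Y)$.

**Definition 3.2.** A *finite $\operatorname{add}X$-resolution* of $Y\in\mathcal D$ is a sequence of triangles
$$
Y_{i+1}\to X_i\to Y_i\to^+\qquad(0\leq i\leq r)
$$
with $Y_0=Y$, $Y_{r+1}=0$ and $X_i\in\operatorname{add}_{\mathcal D}X$, such that each map $\mathcal D(X,X_i)\to\mathcal D(X,Y_i)$ is surjective. We write $X_\bullet$ for the resulting complex, with $X_i$ in degree $-i$.

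**Lemma 3.3.**

1. *The functor $\mathsf h\colon\mathcal E\to\operatorname{Mod}\Lambda$ is fully faithful.*
2. *An object $Y$ has a finite $\operatorname{add}X$-resolution if and only if $\mathsf hY$ is perfect.*
3. *Any such resolution lifts to a bounded acyclic complex $\cdots\to X_1\to X_0\to Y\to0$ in $\mathcal E$, with $X_i\in\operatorname{add}X$, which $\mathsf h$ sends to a projective resolution. Hence $\mathsf hY\otimes^{\mathbf L}_\Lambda\Lambda_{\rm con}\cong\mathcal D(X,X_\bullet)$ and $\operatorname{Ext}_\Lambda^{>0}(\mathsf hY,e\Lambda)=0$.*

*Proof.* (1) Every object has a presentation by $\operatorname{add}P$, so $\mathcal E(P,-)$ is fully faithful. That is, the composite
$$
\mathcal E(Y,Y')\to\operatorname{Hom}_\Lambda(\mathsf hY,\mathsf hY')\to\operatorname{Hom}_{e\Lambda e}((\mathsf hY)e,(\mathsf hY')e)
$$
is bijective. A morphism $X\to Y'$ which vanishes on all maps $P\to X$ is zero, so no nonzero submodule of $\mathsf hY'$ is killed by $e$. The second map is therefore injective, and the first is bijective.

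(2), (3) We use three observations.

- Any morphism becomes a deflation after a projective is added to its source.
- A map factoring through a projective lifts along every deflation $g$. So $\mathcal E(X,g)$ is surjective exactly when $\mathcal D(X,g)$ is.
- The subcategories $\operatorname{add}_{\mathcal D}X$ and $\operatorname{add}_{\mathcal E}X$ have the same objects, since $P\in\operatorname{add}X$.

A resolution therefore lifts, one triangle at a time, to conflations $Y_{i+1}\to X_i\to Y_i$ which stay exact under $\mathsf h$, with $Y_{r+1}$ projective. Splicing these gives the required complex. The Ext-vanishing holds because $P$ is injective.

Conversely, if $\mathsf hY$ is perfect, then a finite set of generators yields such a conflation $Y_1\to X_0\to Y$, and $\mathsf hY_1$ is again perfect. After finitely many steps $\mathsf hY_r$ is finitely generated projective, so $Y_r\in\operatorname{add}X$ by (1). ∎

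**Notation 3.4.** Let $\Gamma$ be the derived quotient [Dr, BCL], obtained from $\Lambda$ by freely adjoining $u=eue$ in degree $-1$ with $du=e$. As a bimodule, it is the cone of $\Lambda e\otimes^{\mathbf L}_{e\Lambda e}e\Lambda\to\Lambda$.

For $n\geq1$ put $\Gamma_n=\tau_{>-n}\Gamma$, so that $\Gamma_1=\Lambda_{\rm con}$. The map $\Lambda\to\Gamma_n$ satisfies 2.1 with $\mathfrak a=\Lambda e\Lambda$. We denote the associated objects by $F_n$, $I_n$, $\Theta_n$, $\omega_n$, and write $F=F_1$ and $\Theta=\Theta_1$. Fix a projective resolution $P_\bullet\to X$ in $\mathcal E$, with syzygies $\Omega^nX$, and put $M_n=\mathsf h\Omega^nX$.

**Lemma 3.5.** *We have $H^{-i}(\Gamma)\cong\mathcal D(X,\Sigma^{-i}X)$ for $i\geq0$. As right modules under $\Lambda$,*
$$
\Gamma_n\cong\mathsf h\big(\Omega^nX\to P_{n-1}\to\cdots\to P_0\to X\big),
$$
*with $X$ in degree zero. Consequently there is a triangle*
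$$
U\to I_n\to M_n[n]\to^+, \tag{3.A}
$$
*where $U$ is a complex over $\operatorname{add}e\Lambda$ in degrees $[1-n,0]$. Moreover $\Theta_n\cong M_n\otimes^{\mathbf L}_\Lambda\Gamma_n[n]$.*

*Proof.* The complex $\mathcal E(P,P_\bullet)$ is a projective resolution of $\Lambda e$ over $e\Lambda e$, and tensoring it with $e\Lambda$ gives $\mathsf hP_\bullet$. So $\Gamma\cong\mathsf h(P_\bullet\to X)$. Since $\mathsf h$ is left exact, the cohomology and the truncations are as stated. Removing the term $\mathsf hX$ gives $I_n[1]$, and hence (3.A). Finally $e\Gamma_n$ is acyclic, so $U\otimes^{\mathbf L}_\Lambda\Gamma_n=0$, and the last claim follows from 2.2. ∎

### 3.2. Spherical twist and cotwist

**Theorem 3.6.** *Under Setup 3.1, the following are equivalent for $n\geq1$.*

1. *$F_n$ is spherical.*
2. *$\Gamma_n$ is perfect over $\Lambda$, and the cotwist around $F_n$ is an equivalence.*
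3. *$\Sigma^{-n}X$ has a finite $\operatorname{add}X$-resolution, and $M_n\otimes^{\mathbf L}_\Lambda\Gamma_n$ is silting over $\Gamma_n$.*
4. *$e\Lambda\oplus M_n=\mathcal E(X,P\oplus\Omega^nX)$ is a tilting $\Lambda$-module.*

*Proof.* By (3.A) and 3.3, each condition implies that $M_n$, $I_n$ and $\Gamma_n$ are perfect over $\Lambda$, so assume this. Splicing a resolution of $\Omega^nX$ into the complex of 3.5 gives a bounded acyclic complex
$$
\mathbb X=(\cdots\to X_1\to X_0\to P_{n-1}\to\cdots\to P_0\to X) \tag{3.B}
$$
in $\mathcal E$, with terms in $\operatorname{add}X$, such that $\mathsf h\mathbb X\cong\Gamma_n$. Thus $\omega_n\cong\mathcal E(\mathbb X,X)$.

As $P$ is injective, $e\omega_n\cong\mathcal E(\mathbb X,P)$ is acyclic. As $X$ is the cokernel of $\mathbb X^{-2}\to\mathbb X^{-1}$, we have $\omega_n\in\mathsf D^{\geq2}$. Since $\Gamma_ne$ is acyclic and $\Gamma_n\in\mathsf D^{\geq1-n}$, the triangle (3.A) gives
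$$
\mathbf R\mathrm{Hom}_\Lambda(I_n,\Gamma_n)\cong\mathbf R\mathrm{Hom}_\Lambda(M_n,\Gamma_n)[-n]\in\mathsf D^{\geq1}.
$$
All of 2.4 therefore applies. Together with 3.5, it shows that (1), (2) and (3) are each equivalent to $I_n$ being silting.

It remains to compare this with (4). The summand $eI_n$ of $I_n$ is isomorphic to $e\Lambda$, so (3.A) gives $\operatorname{thick}I_n=\operatorname{thick}(e\Lambda\oplus M_n)$.

Since $e\omega_n=0$, we have $\mathbf R\mathrm{Hom}_\Lambda(\Gamma_n,U)=0$, and so $\mathbf R\mathrm{Hom}_\Lambda(I_n,U)\cong U\in\mathsf D^{\leq0}$. Also $\mathbf R\mathrm{Hom}_\Lambda(U,M_n[n])\in\mathsf D^{\leq-1}$. Using (3.A) in each variable in turn, we get
$$
\operatorname{Hom}(I_n,I_n[i])\cong\operatorname{Hom}(I_n,M_n[n+i])\cong\operatorname{Ext}^i_\Lambda(M_n,M_n)\qquad(i>0).
$$
Finally $\operatorname{Ext}_\Lambda^{>0}(M_n,e\Lambda)=0$ by 3.3. Hence $I_n$ is silting exactly when $e\Lambda\oplus M_n$ is tilting. ∎

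**Corollary 3.7.** *The functor $F$ is spherical if and only if $\Sigma^{-1}X$ has a finite $\operatorname{add}X$-resolution $X_\bullet$ such that $\mathcal D(X,X_\bullet)$ is silting. In that case $V=\Theta[-1]$ is a two-sided tilting complex, it is isomorphic to $\mathcal D(X,X_\bullet)$ as a right module, and $\mathcal C=\mathbf R\mathrm{Hom}_{\Lambda_{\rm con}}(V,-)[-3]$.*

*Proof.* Take $n=1$ in 3.6, and use 3.3(3) and 3.5. ∎

Call $X$ *cluster tilting* if $\mathcal D(X,\Sigma X)=0$ and every $Y\in\mathcal D$ lies in a triangle $X_1\to X_0\to Y\to^+$ with $X_0,X_1\in\operatorname{add}X$. The tilting argument in (2) below is Iyama's [Iy].

**Corollary 3.8.**

1. *If $\operatorname{add}_{\mathcal D}\Sigma^{-n}X=\operatorname{add}_{\mathcal D}X$, then $F_n$ is spherical.*
2. *If $X$ is cluster tilting, then $F_n$ is spherical for every $n\geq1$.*

*Proof.* We check 3.6(4). In (1), the module $e\Lambda\oplus M_n$ is a progenerator.

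In (2), put $Y=\Omega^nX$. There is a conflation $X_1\to X_0\to Y$ with $X_i\in\operatorname{add}X$. It stays exact under $\mathsf h$, since $\operatorname{Ext}^1_{\mathcal E}(X,X)=0$. So $M_n$ is perfect of projective dimension at most one, and
$$
\operatorname{Ext}^1_\Lambda(M_n,M_n)=\operatorname{coker}\big(\mathcal E(X_0,Y)\to\mathcal E(X_1,Y)\big)\subseteq\operatorname{Ext}^1_{\mathcal E}(Y,Y)=0.
$$
Shifting the triangle for $\Sigma^{n+1}X$ gives a conflation $X\to Y^0\to Y^1$ with $Y^j\in\operatorname{add}(P\oplus Y)$. This also stays exact under $\mathsf h$, so $e\Lambda\oplus M_n$ generates. ∎

### 3.3. Periodic suspension

We now locate Godinho's hypothesis within the criterion.

**Theorem 3.9.** *Let $t\geq2$. Then $(*_t)$ holds if and only if $F$ is spherical and $\Theta\cong Q[t-1]$ for a projective $\Lambda_{\rm con}$-module $Q$. In that case $Q\cong\mathcal D(X,\Sigma^{1-t}X)$.*

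*If $\Lambda_{\rm con}$ is local, then $F$ is spherical if and only if $(*_t)$ holds for some $t\geq 2$.*

*Proof.* Put $n=t-1$. Suppose that $\mathcal D(X,\Sigma^{-i}X)=0$ for $0<i<j$. By 3.5, the map $\Gamma_j\to\Lambda_{\rm con}$ is a quasi-isomorphism, so $F_j$ is identified with $F$, and
$$
\Theta\cong M_j\otimes^{\mathbf L}_\Lambda\Lambda_{\rm con}[j]\in\mathsf D^{\leq-j},\qquad H^{-j}(\Theta)\cong\mathcal D(X,\Sigma^{-j}X). \tag{3.C}
$$
If $(*_t)$ holds, take $j=n$. Then $M_n$ is projective, and $F$ is spherical by 3.8(1).

Conversely, suppose that $F$ is spherical and $\Theta\cong Q[n]$ with $Q$ projective. Induction on $j$ in (3.C) gives $\mathcal D(X,\Sigma^{-i}X)=0$ for $0<i<n$. Hence $M_n\otimes^{\mathbf L}_\Lambda\Lambda_{\rm con}\cong Q$, and $e\Lambda\oplus M_n$ is tilting by 3.6.

Suppose that $M_n$ has projective dimension $r>0$. The functor $\operatorname{Ext}^r_\Lambda(M_n,-)$ is right exact, preserves direct sums and kills $e\Lambda$, so it kills $\Lambda e\Lambda$. It also kills $\Lambda_{\rm con}$, by adjunction and projectivity of $Q$. Thus $\operatorname{Ext}^r_\Lambda(M_n,\Lambda)=0$, which is impossible for a perfect module of projective dimension $r$. So $e\Lambda\oplus M_n$ is a projective tilting module, that is, a progenerator. By 3.3(1), $\operatorname{add}(P\oplus\Omega^nX)=\operatorname{add}X$, which proves $(*_t)$.

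Finally, let $\Lambda_{\rm con}$ be local and $F$ spherical. Represent $\Theta$ by a minimal complex $L^a\to\cdots\to L^b$ of free modules with nonzero end terms. If $a<b$, then a matrix $L^a\to L^b$ with a unit entry gives a nonzero morphism $\Theta\to\Theta[b-a]$, which is impossible. So $a=b$, and $b\leq-1$ by (3.C) with $j=1$. ∎

**Example 3.10.** Let $B$ be a finite-dimensional algebra and $C=B\ltimes B^\vee$ its trivial extension. Take $\mathcal E=\operatorname{mod}C$ and $X=C\oplus B$, so that $\Omega X=B^\vee$.

Every $C$-linear map $B\to C$ has image in $B^\vee$. Hence $\mathcal D(X,N)=N$ for every finite-dimensional $B$-module $N$, and $\Lambda_{\rm con}=B$. The functor $\mathsf h$ is exact on $B$-modules, so it sends a $B$-projective resolution of $B^\vee$ to a projective resolution of $M_1$. Thus $M_1\otimes_\Lambda^{\mathbf L}B\cong B^\vee$, and $M_1$ is perfect exactly when $B^\vee$ is.

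By 3.6, $F$ is spherical if and only if $B^\vee$ is tilting, that is, if and only if $B$ is Iwanaga–Gorenstein. By 3.9, some $(*_t)$ holds only if $B$ is self-injective. The path algebra of type $A_2$ already separates the two conditions.

**Example 3.11.** Generation cannot be omitted from 3.7. Let $\mathcal E$ be the category of complexes of vector spaces of at most countable dimension. Let $P$ be the sum of countably many copies of each shift of $\operatorname{cone}(1_k)$, and put $X=P\oplus\bigoplus_{i\geq0}k[-i]$.

Then $\Sigma^{-1}X\in\operatorname{add}X$, and $\mathcal D(X,\Sigma^{-1}X)=\prod_{i\geq1}k$ is projective over $\Lambda_{\rm con}=\prod_{i\geq0}k$. It does not generate, so $F$ is not spherical.

We do not decide whether generation can be omitted when $\Lambda$ is finite-dimensional. In Example 3.10, that question is exactly Gorenstein symmetry for $B$.

**Remark 3.12.** Let $f\colon\mathcal X\to\operatorname{Spec}\mathcal R$ be a crepant contraction with $\mathcal R$ Gorenstein, and let $\mathcal V$ be a tilting bundle having $\mathcal O_{\mathcal X}$ as a summand. By [DW2, 2.5], $f_*\mathcal V\in\operatorname{CM}\mathcal R$ and $\operatorname{End}(\mathcal V)\cong\operatorname{End}_{\mathcal R}(f_*\mathcal V)$. Setup 3.1 holds for $\mathcal E=\operatorname{CM}\mathcal R$ whether or not $\mathcal R$ is local. So 3.7 also gives a necessary and sufficient condition for the functor in [Go1, Theorem D] to be spherical.

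## 4. Spherical idempotent quotients

This section recovers the Frobenius category from the spherical functor. Pressland [Pr] has a result of a similar shape for internally Calabi–Yau algebras. We allow dg algebras in the first lemma, since §5 needs them.

**Lemma 4.1.** *Let $A$ be a connective dg algebra, $e\in A^0$ an idempotent, and $B=H^0(A)/(e)$. Suppose that restriction along $A\to B$ is spherical. Then every $B$-module $N$ satisfies*
$$
\mathbf R\mathrm{Hom}_A(N,eA)=0,\qquad\mathbf R\mathrm{Hom}_A(N,A)\in\mathsf D^{\geq2}.
$$
*The same holds for left modules, with $Ae$ in place of $eA$.*

*Proof.* We have $I\in\mathsf D^{\leq0}$ and $H^0(I)=\mathfrak a=\mathfrak a^2$. So $\Theta\cong I\otimes^{\mathbf L}_AB$ lies in $\mathsf D^{\leq-1}$. By 2.4, $e\omega=0$ and $\omega\cong\mathbf R\mathrm{Hom}_B(\Theta,B)[-1]\in\mathsf D^{\geq2}$. By adjunction, the two complexes in the statement are $\mathbf R\mathrm{Hom}_B(N,e\omega)$ and $\mathbf R\mathrm{Hom}_B(N,\omega)$, which proves the claim. Invertibility of $I$ is left–right symmetric, so the left version follows from 2.4 as well. ∎

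For an algebra $C$, let $\operatorname{Gproj}C$ consist of the reflexive modules $Y$ such that $Y$ and $Y^*=\operatorname{Hom}_C(Y,C)$ have resolutions by finitely generated projectives and have no higher extensions with $C$. This is an idempotent complete Frobenius exact category, whose projective objects form $\operatorname{add}C$.

**Theorem 4.2.** *Let $A$ be an algebra, $e$ an idempotent and $C=eAe$. Suppose that restriction along $A\to B=A/AeA$ is spherical. Then $X=Ae$ lies in $\operatorname{Gproj}C$, and left multiplication identifies $A\to B$ with $\operatorname{End}_C(X)\to\underline{\operatorname{End}}_C(X)$.*

*Proof.* The cone $\Gamma$ of $Ae\otimes^{\mathbf L}_CeA\to A$ lies in $\mathsf D^{\leq0}$, and its cohomology consists of $B$-modules. For a module $L$, the group $\operatorname{Hom}(\Gamma,L[i])$ depends only on the bounded complex $\tau_{\geq-i}\Gamma$. So 4.1 gives $\mathbf R\mathrm{Hom}_A(\Gamma,eA)=0$ and $\mathbf R\mathrm{Hom}_A(\Gamma,A)\in\mathsf D^{\geq2}$.

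Taking $L=eA$ and $L=A$ in the triangle
$$
\mathbf R\mathrm{Hom}_A(\Gamma,L)\to L\to\mathbf R\mathrm{Hom}_C(Ae,Le)\to^+
$$
shows that multiplication induces $eA\cong\mathbf R\mathrm{Hom}_C(X,C)$ and $A\cong\operatorname{End}_C(X)$. Symmetrically, $X\cong\mathbf R\mathrm{Hom}_{C^{\rm op}}(eA,C)$. Thus $X$ is reflexive, $X^*=eA$, and the required extensions vanish.

For the finiteness, note that $I=AeA$ is perfect. So there is an exact sequence $0\to K\to(eA)^r\to I\to0$ with $K$ perfect. Multiplying by $e$ gives
$$
0\to Ke\to C^r\to X\to0,
$$
where $Ke$ has a finite resolution by $\operatorname{add}X$. In particular $X$ is finitely generated. If $X$ is of type $\mathrm{FP}_j$, then so is $Ke$, and hence $X$ is of type $\mathrm{FP}_{j+1}$. So $X$ has a resolution by finitely generated projectives, and by symmetry so does $X^*$.

Finally, $C$ is a summand of $X$ with projection $e$. The endomorphisms factoring through $\operatorname{add}C$ therefore form the ideal $AeA$. ∎

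## 5. Realising the cotwist

Throughout this section, $B$ is a finite-dimensional algebra and $V\in\mathsf D^{\leq0}$ is a two-sided tilting complex over $B$. We first solve the problem with a dg algebra. We then remove its negative cohomology, one degree at a time, by a one-point extension followed by a silting mutation in the sense of [AI].

### 5.1. A dg model

**Definition 5.1.** A *model* $(A,e,p)$ consists of a connective dg algebra $A$ with finite-dimensional total cohomology, an idempotent $e\in A^0$, and a morphism $p\colon A\to B$, such that:

- $p$ induces an isomorphism $H^0(A)/(e)\cong B$;
- restriction along $p$ is spherical;
- $\Theta\cong V[1]$ as bimodules.

Its *amplitude* is the least $m\geq0$ with $eAe\in\mathsf D^{\geq-m}$.

**Lemma 5.2.** *A model exists.*

*Proof.* Represent $V$ by a complex of projective bimodules in degrees $\leq0$. Let $E=B\ltimes V$ be the square-zero extension, and put
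$$
A=\begin{pmatrix}E&V\\E&E\end{pmatrix}\Big/\begin{pmatrix}0&0\\V&V\end{pmatrix}=\begin{pmatrix}B\oplus V&V\\B&B\end{pmatrix}.
$$
Let $e$ and $f$ be the first and second diagonal idempotents, and let $p$ take the lower right entry. Then $p$ induces $H^0(A)/(e)\cong B$.

Let $B$ act on the left by scalar matrices. There is an exact sequence of $B$-$A$-bimodules
$$
0\to V\otimes_BfA\to eA\to fA\to B\to0,
$$
whose first two maps are multiplication by $V=eAf$ and by $1\in fAe$. Hence $B_A$ is perfect. Tensoring with $B$ gives $B\otimes_A^{\mathbf L}B\cong V[2]\oplus B$, with $\mu$ the identity on $B$. So $\Theta\cong V[1]$.

The same resolution computes $\mathbf R\mathrm{Hom}_A(B,eA)$ as the total complex of
$$
V\to B\oplus V\to\mathbf R\mathrm{Hom}_B(V,V).
$$
The first map is the inclusion, and the second induces the quasi-isomorphism $\lambda_V$ on its cokernel. The total complex is therefore acyclic, and 2.4 applies. ∎

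### 5.2. Reducing the amplitude

Given a model $(A,e,p)$, put
$$
A^+=\begin{pmatrix}A&Ae\\0&k\end{pmatrix}.
$$
Let $g$ be the idempotent of the corner $k$. Let $S=gA^+$, a one-dimensional projective module, and let $p^+$ be the composite $A^+\to A\to B$.

**Lemma 5.3.** *The triple $(A^+,e+g,p^+)$ is a model.*

*Proof.* The first condition in 5.1 is clear. As a right module, the kernel of $A^+\to A$ is $(Ae\oplus k)\otimes_kS$, which is perfect. So $A$, and hence $B$, is perfect over $A^+$.

As a left module, $A\cong A^+(1-g)$ is projective, so $A\otimes^{\mathbf L}_{A^+}A\cong A$. Therefore $\mathsf D(A)\to\mathsf D(A^+)$ is fully faithful, and $B\otimes^{\mathbf L}_{A^+}B\cong B\otimes^{\mathbf L}_AB$ compatibly with $\mu$. Thus $\Theta$ is unchanged.

The exact sequence of left modules $0\to A^+e\to A^+g\to S^\vee\to0$ shows that $B\otimes^{\mathbf L}_{A^+}S^\vee=0$. Dually, $\mathbf R\mathrm{Hom}_{A^+}(B,S)=0$. The module $eA^+$ is an extension of $eA$ by $eAe\otimes_kS$, and
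$$
\mathbf R\mathrm{Hom}_{A^+}(B,eA)=\mathbf R\mathrm{Hom}_A(B,eA)=0.
$$
Hence $\mathbf R\mathrm{Hom}_{A^+}(B,(e+g)A^+)=0$, and 2.4 applies. ∎

**Proposition 5.4.** *If there is a model of amplitude $m\geq1$, then there is one of amplitude at most $m-1$.*

*Proof.* We work in $\operatorname{per}A^+$. Put $Q_1=eA^+$, $Q_2=(1-e-g)A^+$ and $Q=Q_1\oplus Q_2$. Then
$$
\mathbf R\mathrm{End}(Q)=A,\quad\mathbf R\mathrm{End}(S)=k,\quad\mathbf R\mathrm{Hom}(Q,S)=0,\quad\mathbf R\mathrm{Hom}(S,Q)=Ae.
$$
Let $W_i=\operatorname{Hom}(S,Q_i)$, a finite-dimensional vector space. Choose cocycle representatives, and define $R_i$ as the shifted cone of evaluation:
$$
R_i\to W_i\otimes_kS\to Q_i\to R_i[1]. \tag{5.A}
$$
Put $W=W_1\oplus W_2$, $R=R_1\oplus R_2$ and $T=S\oplus R$.

*(a) The object $T$ is silting.* It generates by (5.A). The same triangle gives
$$
\mathbf R\mathrm{Hom}(R_i,S)\cong W_i^\vee,\qquad\mathbf R\mathrm{Hom}(S,R_i)\cong\big(\tau_{<0}\mathbf R\mathrm{Hom}(S,Q_i)\big)[-1]\in\mathsf D^{\leq0}. \tag{5.B}
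$$
Since $\mathbf R\mathrm{Hom}(Q,S)=0$, we also have $\mathbf R\mathrm{Hom}(Q[-1],R)\cong A$. Applying $\mathbf R\mathrm{Hom}(-,R)$ to (5.A) therefore gives a triangle
$$
W^\vee\otimes_k\mathbf R\mathrm{Hom}(S,R)\to\mathbf R\mathrm{End}(R)\to A\to^+. \tag{5.C}
$$
So $\mathbf R\mathrm{End}(T)\in\mathsf D^{\leq0}$. Let $A'$ be the connective truncation of the dg endomorphism algebra of $T$, and let $e'$ be the projection onto $S\oplus R_1$.

*(b) The algebra $A'$ gives a model.* We have $T\otimes_{A^+}A=A[-1]$, which defines a morphism $A'\to A$ sending $e'$ to $e$. On $\mathbf R\mathrm{End}(R)$ it is the second map of (5.C). By that triangle, $H^0(A')\to H^0(A)$ is surjective, and its kernel consists of the maps factoring through $\operatorname{add}S$. So the composite $p'\colon A'\to A\to B$ induces $H^0(A')/(e')\cong B$.

By (a), $L=T[1]$ is an invertible $A'$-$A^+$-bimodule. By construction, $L\otimes^{\mathbf L}_{A^+}B\cong B$ as $A'$-$B$-bimodules. Hence the adjunction for $p'$ is the adjunction for $p^+$ composed with the equivalence defined by $L$. This conjugates the twist by $L$, and leaves $\mu\colon B\otimes^{\mathbf L}B\to B$ unchanged up to isomorphism (compare [Go1, §6.1]). By 5.3, $(A',e',p')$ is a model.

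*(c) The amplitude drops.* We must show that $\mathbf R\mathrm{End}(S\oplus R_1)\in\mathsf D^{\geq1-m}$. As $\mathbf R\mathrm{Hom}(S,Q_1)=eAe$, the three blocks involving $S$ satisfy this by (5.B). For the remaining block, use the corner of (5.C):
$$
W_1^\vee\otimes_k\mathbf R\mathrm{Hom}(S,R_1)\to\mathbf R\mathrm{End}(R_1)\to eAe\xrightarrow{\ \partial\ }{}^+.
$$
Its first term lies in $\mathsf D^{\geq1-m}$, so it suffices to show that $\partial$ is injective on $H^j(eAe)$ for $j<0$.

For $x\in H^j(eAe)=\operatorname{Hom}(Q_1,Q_1[j])$, the class $\partial x$ is, up to sign, the composite
$$
W_1\otimes_kS\to Q_1\xrightarrow{x}Q_1[j]\to R_1[j+1].
$$
Restrict it to the copy of $S$ given by $e\in H^0(eAe)=W_1$. The result is the image of $xe=x$ under
$$
H^j(eAe)=\operatorname{Hom}(S,Q_1[j])\to\operatorname{Hom}(S,R_1[j+1]).
$$
This map is injective, because $\operatorname{Hom}(S,W_1\otimes_kS[j])=0$. So $\partial x=0$ forces $x=0$. ∎

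**Corollary 5.5.** *There is a model in which $A$ is an ordinary finite-dimensional algebra.*

*Proof.* By 5.2 and 5.4, there is a model of amplitude zero.

Suppose that the lowest nonzero cohomology $N=H^j(Ae)$ has $j<0$. Then $eN=H^j(eAe)=0$, so $N$ is a left $B$-module. The nonzero truncation morphism $N[-j]\to Ae$ contradicts 4.1. Hence $Ae$ has cohomology only in degree zero.

Now suppose that the lowest nonzero cohomology $N=H^j(A)$ has $j<0$. Then $Ne=0$, so $N$ is a right $B$-module, and $N[-j]\to A$ again contradicts 4.1. Thus $A\to H^0(A)$ is a quasi-isomorphism, and we may replace $A$ by $H^0(A)$. ∎

### 5.3. Passing to a self-injective algebra

**Theorem 5.6.** *Let $B$ be a finite-dimensional algebra and $V$ a complex of $B$-bimodules. The following are equivalent.*

1. *$V$ is a two-sided tilting complex with $H^i(V)=0$ for $i>0$.*
2. *There is a pair $(\mathcal E,X)$ as in 3.1 such that $\Lambda_{\rm con}\cong B$, the functor $F$ is spherical, and $\Theta\cong V[1]$.*
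3. *There is such a pair in which $\mathcal E$ is the category of finite-dimensional modules over a finite-dimensional self-injective algebra.*

*Proof.* Clearly (3) implies (2), and (2) implies (1) by 3.7.

Assume (1), and take a model $(A,e,p)$ as in 5.5. By 4.2, $A=\operatorname{End}_C(X)$ and $B=\underline{\operatorname{End}}_C(X)$, where $C=eAe$ is finite-dimensional and $X\in\operatorname{Gproj}C$. Consider the two-fold trivial extension
$$
\widehat C=\begin{pmatrix}C&C^\vee\\C^\vee&C\end{pmatrix},
$$
in which any product of two off-diagonal entries is zero. Let $\epsilon_1,\epsilon_2$ be its diagonal idempotents. It is self-injective, since $\epsilon_1\widehat C\cong(\widehat C\epsilon_2)^\vee$ and $\epsilon_2\widehat C\cong(\widehat C\epsilon_1)^\vee$.

The functor $G=-\otimes_C\epsilon_1\widehat C$ is fully faithful, because $\epsilon_1\widehat C\epsilon_1=C$. It is exact on $\operatorname{Gproj}C$, because $\operatorname{Tor}_1^C(Y,C^\vee)\cong\operatorname{Ext}^1_C(Y,C)^\vee$. Put
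$$
\widehat X=GX\oplus\epsilon_2\widehat C,\qquad\Lambda=\operatorname{End}_{\widehat C}(\widehat X).
$$
Then $\widehat C=GC\oplus\epsilon_2\widehat C$ is a summand of $\widehat X$. If $h\in\Lambda$ is the projection onto $GX$, then $h\Lambda h=A$.

Every composite $GX\to\epsilon_2\widehat C\to GX$ vanishes. Indeed, the first map sends the generating subspace $(GX)\epsilon_1$ into $\epsilon_2\widehat C\epsilon_1=C^\vee$. The second is multiplication by an element of $(GX)\epsilon_2=X\otimes_CC^\vee$, and so kills $C^\vee$. Hence $\Lambda_{\rm con}=A/AeA=B$.

Let $\mathbb X$ be the complex (3.B) for $(\operatorname{Gproj}C,X)$ and $n=1$. Then $\operatorname{Hom}_C(X,\mathbb X)$ is a projective resolution of $B_A$, so as complexes of vector spaces
$$
B\otimes^{\mathbf L}_Ah\Lambda\cong\operatorname{Hom}_{\widehat C}(\widehat X,G\mathbb X)=\operatorname{Hom}_C(X,\mathbb X)\oplus(G\mathbb X)\epsilon_2.
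$$
The last summand is acyclic, since $G$ is exact. The natural morphism of $B$-$\Lambda$-bimodules $B\otimes^{\mathbf L}_Ah\Lambda\to B$ is therefore a quasi-isomorphism. It follows that $B$ is perfect over $\Lambda$, and that
$$
B\otimes^{\mathbf L}_\Lambda B\cong B\otimes^{\mathbf L}_Ah\Lambda\otimes^{\mathbf L}_\Lambda B\cong B\otimes_A^{\mathbf L}B
$$
compatibly with $\mu$. So $\Theta\cong V[1]$ for $\Lambda\to B$ as well. By 3.6(2), $F$ is spherical for the pair $(\operatorname{mod}\widehat C,\widehat X)$. ∎

Combining this with 3.9 determines when Godinho's condition is necessary.

**Corollary 5.7.** *For a finite-dimensional algebra $B$, the following are equivalent.*

1. *Whenever $\Lambda_{\rm con}\cong B$ and $F$ is spherical, $(*_t)$ holds for some $t$.*
2. *Every two-sided tilting complex over $B$ is a shift of a Morita bimodule.*

*Proof.* By 3.9, a spherical $F$ satisfies some $(*_t)$ exactly when $\Theta$ is a shift of a Morita bimodule. By 5.6, every two-sided tilting complex occurs as $\Theta$, up to shift. ∎

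**Remark 5.8.** In 5.6, "self-injective" cannot be replaced by "symmetric". Over a symmetric algebra, Auslander–Reiten duality gives $H^{-1}(\Theta)\cong\mathcal D(X,\Sigma^{-1}X)\cong B^\vee$. For $B\neq0$ this excludes $V=B[1]$.
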